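\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\child}{\mathrm{ch}}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}

\title{The approximability of time-consistent reconciliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reconciliation explains the differences between a gene tree and a species tree by duplications, horizontal transfers and losses. It describes a possible history only if it is time-consistent. When the events are not known in advance and the species tree is undated, finding a cheapest time-consistent reconciliation is NP-hard.

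We determine how well this problem can be approximated. For any fixed positive event costs, we give a polynomial-time algorithm that returns a time-consistent reconciliation of cost $O(\OPT^2)$ and has approximation ratio $O(\sqrt n)$, where $n$ is the number of genes. Both exponents are optimal: approximation within $n^{1/2-\varepsilon}$ is NP-hard, even with exactly one gene per species. If losses are free, the problem is instead equivalent, up to constant factors in the ratio, to directed feedback vertex set, and has an $O(\log n\log\log n)$-approximation.
\end{abstract}

\sloppy

\section{Introduction}

The tree of a gene family rarely coincides with the tree of the species that carry it. Genes are duplicated within a genome, transferred between species, and lost. A \emph{reconciliation} places each ancestral gene in the species tree and thereby names the events that account for the discrepancy. The same model describes parasites evolving along a host tree, where it is known as cophylogeny reconstruction. A transfer can only take place between species that live at the same time. A reconciliation is therefore biologically feasible only if all its events fit on one time axis, in which case it is called \emph{time-consistent}. We refer to \cite{HS} for a survey.

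Time-consistency is well understood when the events are part of the input. N{\o}jgaard et al.\ \cite{Noj} showed how to test it for an event-labeled gene tree and a given species tree. Lafond and Hellmuth \cite{LH} gave a cubic-time algorithm that also finds the species tree. Both results assume that every duplication and every transfer edge has been identified correctly.

In most applications the events are what one wants to learn. The standard approach assigns a cost to each type of event and asks for a cheapest reconciliation. This takes polynomial time if time-consistency is ignored \cite{THL,BAK} or if the species tree is dated \cite{LC,Doyon}. For an undated species tree, finding a cheapest time-consistent reconciliation is NP-hard, both without \cite{THL} and with \cite{Ovadia} a cost for losses. Existing methods search heuristically among datings \cite{Jane}, or they solve the relaxed problem and discard infeasible answers \cite{Stolzer}; see \cite{AMS} for a recent account. Hardness of approximation within a constant is known for a related model that counts only transfers \cite{DasGupta}. We are not aware of any nontrivial approximation guarantee. This leaves the following question: \emph{How close to the most parsimonious history can a polynomial-time algorithm come, if the history it reports must be time-consistent?}

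We answer this question for all fixed costs in which duplications and transfers are not free. Let $n$ be the number of genes.
\begin{itemize}
\item If losses have positive cost and some time-consistent reconciliation has $k$ events, then one with $O(k^2)$ events can be found in polynomial time. This gives an $O(\sqrt n)$-approximation (Theorem~\ref{thm:alg}).
\item For the same costs, it is NP-hard to distinguish instances that need at most $n^{1/2+\varepsilon}$ events from instances that need at least $n^{1-\varepsilon}$ (Theorem~\ref{thm:hard}). Thus neither exponent can be improved unless $\mathrm P=\mathrm{NP}$. The bound carries over to the reconstruction of an unknown species tree (Corollary~\ref{cor:species}).
\item If losses are free, the problem has the same approximability as directed feedback vertex set, up to constant factors. In particular, ratio $O(\log n\log\log n)$ is achievable (Theorem~\ref{thm:free}).
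\end{itemize}

Like the algorithm of \cite{LH}, our main algorithm extends an initial segment of the history and never backtracks. Since the events are unknown, each extension now has a price, and we show that a cheap one exists whatever was chosen before. The lower bound rests on the fact that an early transfer is expensive: the transferred gene must pass all later speciations in the recipient's lineage. The unknown direction of a transfer offers a choice between two recipients, which lets us encode target set selection. The use of long common chains as weights, and the link to feedback sets, follow the work of Kelk et al.\ \cite{Kelk} on the hybridization number.

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:tcr} states the problem and two basic lemmas. The algorithm is developed in Section~\ref{sec:alg} and the matching lower bound in Section~\ref{sec:hard}. Section~\ref{sec:free} treats free losses.

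\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Gene and species trees}

We write $[m]=\{1,\dots,m\}$. All trees are rooted and binary, with edges directed away from the root. The leaf set of $T$ is $L(T)$, the set of children of $u$ is $\child(u)$, and the subtree rooted at $u$ is $T(u)$. We write $v\preceq u$ if $u$ is an ancestor of $v$, where $u=v$ is allowed, and $v\prec u$ if $u$ is a strict ancestor. The \emph{caterpillar} on a sequence $(Z_1,\dots,Z_r)$ of trees is $Z_1$ if $r=1$. Otherwise its root has the two subtrees $Z_1$ and the caterpillar on $(Z_2,\dots,Z_r)$.

Throughout, $T$ is a gene tree with $n$ leaves, $S$ is a species tree, and $\sigma\colon L(T)\to L(S)$ assigns a species to each gene. One additional edge enters the root of $S$. The vertices and edges of $S$ are its \emph{positions}. We extend $\preceq$ to positions by placing each edge strictly between its ends. A \emph{branch} of an internal vertex $x$ consists of an edge leaving $x$ and all positions below that edge.

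\subsubsection*{Reconciliation maps and time-consistency}

\begin{definition}[Reconciliation map]
A map $\mu\colon V(T)\to V(S)\cup E(S)$ is a \emph{reconciliation map} if it equals $\sigma$ on $L(T)$ and every internal vertex $u$ of $T$ is of one of the following types.
\begin{description}
\item[(M1)] \emph{Speciation.} $\mu(u)$ is an internal vertex, and the children of $u$ are mapped into its two different branches.
\item[(M2)] \emph{Duplication.} $\mu(u)$ is an edge, and $\mu(v)\preceq\mu(u)$ for both children $v$.
\item[(M3)] \emph{Transfer.} $\mu(u)$ is an edge, $\mu(v)\preceq\mu(u)$ for one child $v$, and the image of the other child is incomparable with $\mu(u)$.
\end{description}
\end{definition}

An edge $(u,v)$ of $T$ is \emph{vertical} if $\mu(v)\preceq\mu(u)$, and a path is vertical if all its edges are. Every vertex has a vertical path to some leaf.

A \emph{time map} is a function $\tau\colon V(T)\cup V(S)\to\mathbb R$ that strictly increases along the edges of both trees. The upper end of the edge entering the root of $S$ has time $-\infty$.

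\begin{definition}[Time-consistent, cf.\ \cite{Noj,LH}]
A \emph{time-consistent reconciliation} is a reconciliation map $\mu$ together with a time map $\tau$ such that $\tau(u)=\tau(\mu(u))$ if $\mu(u)$ is a vertex, and $\tau(x)<\tau(u)<\tau(y)$ if $\mu(u)$ is an edge $(x,y)$.
\end{definition}

\subsubsection*{Losses and costs}

From time $\tau(u)$ on, the gene lineage represented by an edge $(u,v)$ lives in the species ancestral to $\mu(v)$. At each speciation that it passes without branching, one copy is lost.

\begin{definition}[Loss]
An edge $(u,v)$ of $T$ has a \emph{loss} at each vertex $x$ of $S$ with $x\succ\mu(v)$ and $\tau(x)>\tau(u)$.
\end{definition}

Such a vertex satisfies $\tau(u)<\tau(x)<\tau(v)$. On a vertical edge, the losses are the vertices strictly between $\mu(u)$ and $\mu(v)$. On a transfer edge, they are counted from the species that receives the gene at the moment of transfer, as in \cite{LC,Jane}.

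By an \emph{event} we mean a duplication, a transfer or a loss. These have fixed costs $c_D>0$, $c_T>0$ and $c_L\ge0$, respectively. The \emph{cost} of a reconciliation is the total cost of its events. Constants in $O(\cdot)$ may depend on $c_D,c_T,c_L$.

\section{Time-Consistent Reconciliation}\label{sec:tcr}

We study the following problem, whose optimum we denote by $\OPT$.

\medskip\noindent
The \textsc{Time-Consistent Reconciliation} (TCR) problem:

\noindent\textbf{Given:} A gene tree $T$, a species tree $S$ and a map $\sigma\colon L(T)\to L(S)$.

\noindent\textbf{Task:} Find a time-consistent reconciliation $(\mu,\tau)$ of minimum cost.
\medskip

The first lemma is used to find losses, and the second to construct reconciliations.

\begin{lemma}\label{lem:loss}
Let $(\mu,\tau)$ be a time-consistent reconciliation, let $(p,u_0)$ be any edge of $T$, and let $u_0,\dots,u_j$ be a vertical path. Every vertex $x\succ\mu(u_j)$ with $\tau(x)>\tau(p)$ is either $\mu(u_i)$ for some $i<j$, or a loss on an edge of the path $p,u_0,\dots,u_j$.
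\end{lemma}
\begin{proof}
The vertex $x$ and all $\mu(u_i)$ are ancestors of $\mu(u_j)$, so they are pairwise comparable. Take the least $i$ with $\mu(u_i)\prec x$. If $i=0$, then $(p,u_0)$ has a loss at $x$. Otherwise $x\preceq\mu(u_{i-1})$. Either equality holds, or $\tau(x)>\tau(u_{i-1})$ and $(u_{i-1},u_i)$ has a loss at $x$.
\end{proof}

A \emph{lineage map} is a map $f\colon V(T)\to L(S)$ that extends $\sigma$ and in which every internal vertex has the same value as one of its children.

\begin{lemma}\label{lem:lineage}
Let $f$ be a lineage map, and let $\tau$ be a time map that gives all leaves of both trees the same time. Suppose that, whenever an internal vertex $u$ of $T$ has the same time as an ancestor $x$ of $f(u)$, the children of $u$ have $f$-values in different branches of $x$. Let $\mu(u)$ be the position at time $\tau(u)$ on the path leading to $f(u)$. Then $(\mu,\tau)$ is a time-consistent reconciliation.
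\end{lemma}
\begin{proof}
The conditions on leaves and times hold by construction. Let $u$ be internal. If $\mu(u)$ is a vertex, the hypothesis gives (M1). If $\mu(u)$ is an edge, then a child $v$ with $f(v)=f(u)$ satisfies $\mu(v)\preceq\mu(u)$. The other child is later than $u$, so it is not mapped strictly above $\mu(u)$. Hence (M2) or (M3) holds.
\end{proof}

In particular, we may take any lineage map and put all internal vertices of $T$ after all internal vertices of $S$. This \emph{trivial reconciliation} has no losses and $n-1$ events.

All reconciliations that we construct have their leaves at one time, and our lower bounds do not use this property. The results thus hold whether or not it is required.

\section{An Algorithm for the TCR Problem}\label{sec:alg}

In this section $c_L>0$, so the cost and the number of events agree up to constant factors. Let $k$ be the minimum number of events. For the analysis, fix a time-consistent reconciliation $(\mu^*,\tau^*)$ with $k$ events.

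We begin by predicting $\mu^*$ on almost all of $T$.

\begin{definition}[Anchors]
Every leaf $u$ of $T$ is \emph{perfect} and has \emph{anchor} $\alpha(u)=\sigma(u)$. An internal vertex $u$ is perfect if both its children are perfect and their anchors are the two children of a vertex $x$ of $S$; then $\alpha(u)=x$. If $u$ has exactly one perfect child $v$ and $\alpha(v)$ is not the root, then $\alpha(u)$ is the parent of $\alpha(v)$. No other vertex has an anchor.

An internal vertex $u$ is \emph{regular} if $u$ and its children have anchors, and the anchors of the children are the two children of $\alpha(u)$. Otherwise it is \emph{special}.
\end{definition}

If $u$ is perfect, then $\alpha$ is an isomorphism from $T(u)$ to $S(\alpha(u))$. We say that $u$ \emph{agrees} if it has an anchor and $\mu^*(u)=\alpha(u)$. Otherwise it \emph{disagrees}.

\begin{lemma}\label{lem:anchor}
At most $14k$ vertices disagree, and at most $30k$ vertices are special.
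\end{lemma}
\begin{proof}
Call an internal vertex $u$ \emph{dirty} if $u$ or one of its children is a duplication or transfer, or if an edge leaving $u$ has a loss. At most $2k$ vertices are dirty. Any other internal vertex $u$ is \emph{clean}, and $\mu^*$ maps its children to the two children of the vertex $\mu^*(u)$.

Consider the forest induced by the perfect vertices that disagree. It contains no leaf of $T$, and each of its clean vertices has both children in it. A binary forest has no more vertices with two children than it has leaves. So this forest has at most $4k$ vertices.

If $T(u)$ contains no dirty vertex, then by induction $u$ is perfect and agrees. The imperfect vertices with two perfect children have disjoint subtrees, so there are at most $2k$ of them. They are the leaves of the tree induced by the imperfect vertices. Hence at most $2k$ vertices have two imperfect children.

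A vertex with exactly one perfect child agrees if it is clean and that child agrees. So at most $2k+4k$ such vertices disagree. Altogether at most $4k+2k+2k+6k=14k$ vertices disagree.

Finally, a clean vertex is regular if it and its children agree. This leaves at most $2k+2\cdot14k$ special vertices.
\end{proof}

For a regular vertex $u$, let $\up(u)$ be its lowest special ancestor, if there is one. An imperfect regular vertex $u$ has exactly one imperfect child. Following imperfect children from $u$, we reach a first special vertex, which we denote by $\low(u)$. For special $p$, the vertices $u$ with $\low(u)=p$ form a path in $T$, possibly empty. Their anchors form a path in $S$.

The algorithm orders only the special vertices and the speciations of $S$. A regular vertex $u$ will then be placed as close to the time of its anchor as $\up(u)$ and $\low(u)$ permit.

\begin{definition}[Schedule and price]
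Let $\Omega$ consist of the special vertices of $T$ and the internal vertices of $S$. A \emph{schedule} is a linear order of $\Omega$ in which ancestors precede descendants. For $A\subseteq\Omega$ and $x\in V(S)$, let $h_A(x)$ be the number of internal ancestors of $x$ outside $A$. For $v\in V(T)$, put
\[
d_A(v)=\min\{\dist_T(v,w)+h_A(\alpha(w)) : w\preceq v \text{ and } w \text{ is perfect}\}.
\]
The \emph{prices} of an internal vertex $x$ of $S$ and of a special vertex $p$ are
\begin{align*}
\pr_A(x)&=|\{u\text{ regular}:\alpha(u)=x,\ \up(u)\text{ exists and is not in }A\}|,\\
\pr_A(p)&=1+\sum_{v\in\child(p)}d_A(v)+\sum_{u:\,\low(u)=p}h_A(\alpha(u)).
\end{align*}
The price of a schedule is $\sum_{z\in\Omega}\pr_{A(z)}(z)$, where $A(z)$ is the set of elements that precede $z$.
\end{definition}

Prices can be computed in polynomial time, and they do not increase when $A$ grows.

\begin{proposition}\label{prop:realize}
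From a schedule of price $\Psi$ one can construct, in polynomial time, a time-consistent reconciliation with at most $10\Psi$ events.
\end{proposition}
\begin{proof}
Number the elements $z$ of the schedule by $b(z)=1,2,\dots,|\Omega|$. Call a regular vertex $u$ \emph{late} if $\up(u)$ exists and follows $\alpha(u)$, \emph{early} if $\low(u)$ exists and precedes $\alpha(u)$, and \emph{punctual} otherwise. No vertex is both late and early, since $\up(u)$ precedes $\low(u)$. In the three cases, put $b(u)=b(\up(u))$, $b(\low(u))$ and $b(\alpha(u))$, respectively.

Thus $b(u)$ is the point nearest to $b(\alpha(u))$ in the interval from $b(\up(u))$ to $b(\low(u))$, where a missing end is infinite. A regular child of $u$ has a later anchor, the same lower end, and the same or an infinite upper end. A special parent of $u$ is $\up(u)$, and a special child is $\low(u)$. Hence $b$ does not decrease along edges between internal vertices of $T$. If it is equal at both ends of such an edge, then neither end is punctual.

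\smallskip\noindent\emph{Lineages.}
We partition the edges of $T$ into paths that end at leaves. While some edge is uncovered, take a topmost uncovered edge $(p,v)$ and choose a perfect vertex $w\preceq v$ as follows.
\begin{itemize}
\item If $p$ is special, let $w$ attain the minimum in $d_{A(p)}(v)$. Call the vertices on the path from $v$ to $w$, other than $w$, \emph{diverted}.
\item If $p$ is regular, then $v$ has an anchor. Let $w=v$ if $v$ is perfect, and otherwise let $w$ be the perfect child of $v$.
\end{itemize}
The new path runs from $p$ through $v$ and $w$ to an arbitrary leaf below $w$. For a non-root vertex $u$, let $f(u)$ be the species at the end of the path that enters $u$. The root takes the value of one of its children. Then $f$ is a lineage map. A non-root vertex $u$ that is not diverted is perfect, or has an anchor and is followed on its path by its perfect child. In both cases $f(u)\preceq\alpha(u)$.

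\smallskip\noindent\emph{Times.}
Call a vertex \emph{kept} if it is punctual and has no diverted child. Put $\tau=b$ on the kept vertices and on the internal vertices of $S$. For every other internal vertex $u$ of $T$, put $\tau(u)=b(u)+(1+\depth(u))/(2n)$, which lies strictly between $b(u)$ and $b(u)+1$. All leaves get time $|\Omega|+1$. This is a time map, and Lemma~\ref{lem:lineage} applies. The speciations of the resulting reconciliation are exactly the kept vertices.

There are at most $\Psi$ vertices of each of the following four kinds: special, late, early and diverted. For early vertices $u$, this holds because $h_{A(\low(u))}(\alpha(u))\ge1$. So at most $4\Psi$ internal vertices are not kept.

\smallskip\noindent\emph{Losses.}
Consider one path of the partition, with $p,v,w$ as above. Each of its losses is at an ancestor $x$ of $f(v)$ whose time lies strictly between those of two consecutive vertices of the path. In particular, each $x$ occurs at most once.

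If $x\preceq\alpha(w)$, or if $p$ is regular and $x=\alpha(v)$, then $x$ is the anchor of an internal vertex entered by the path. That vertex is not kept, as it would otherwise have time $\tau(x)$. Over all paths there are at most $4\Psi$ such losses.

If $p$ is special, each remaining loss is at an ancestor of $\alpha(w)$ outside $A(p)$. There are at most $d_{A(p)}(v)$ of these. If $p$ is regular, each remaining loss is at an ancestor of $\alpha(p)$ that is later than $p$. These exist only if $p$ is early, and then there are $h_{A(\low(p))}(\alpha(p))$ of them. Every vertex starts at most two paths, so the remaining losses number at most $2\Psi$ in total.
\end{proof}

It remains to find a cheap schedule. We build one in steps, each of which places one special vertex.

\begin{definition}[Step]
Let $A$ be the set of elements of an initial segment of a schedule. A \emph{step} chooses at most three internal vertices of $S$, and a special vertex $p\notin A$ whose special strict ancestors all lie in $A$. It appends the missing ancestors of the chosen vertices of $S$ in order of depth, and then appends $p$. Its price is the total price of the appended elements.
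\end{definition}

The next proposition holds for every initial segment, however much it differs from the order given by $\tau^*$.

\begin{proposition}\label{prop:step}
If $A$ does not contain all special vertices, then there is a step of price $O(k)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:anchor} we have $k\ge1$. Let $p$ be a special vertex outside $A$ with minimum $\tau^*(p)$. Its special strict ancestors lie in $A$. Let $A^*$ be the set of internal vertices $x$ of $S$ with $\tau^*(x)\le\tau^*(p)$. This set is closed under taking ancestors.

\smallskip\noindent\textbf{Claim 1:} \emph{$\sum_{x\in A^*}\pr_A(x)\le14k$.}

A vertex $u$ counted in this sum has $\up(u)\notin A$ and $\alpha(u)\in A^*$. Hence
\[
\tau^*(u)>\tau^*(\up(u))\ge\tau^*(p)\ge\tau^*(\alpha(u)),
\]
so $u$ disagrees. Each $u$ is counted at most once.

\smallskip\noindent\textbf{Claim 2:} \emph{$d_{A^*}(v)=O(k)$ for both children $v$ of $p$.}

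Follow a $\mu^*$-vertical path from $v$ to the first vertex $w'$ that agrees. Such a vertex exists because leaves agree, and the path has at most $14k$ edges. By Lemma~\ref{lem:loss}, at most $14k+k$ strict ancestors of $\alpha(w')$ lie outside $A^*$. Now use $w=w'$ if $w'$ is perfect, and otherwise use the perfect child of $w'$.

\smallskip\noindent\textbf{Claim 3:} \emph{$\sum_{u:\,\low(u)=p}h_{A^*}(\alpha(u))\le15k$.}

Let $\low(u)=p$, and let $v$ be the perfect child of $u$. Take a $\mu^*$-vertical path from $v$ to a leaf. All vertices of this path have anchors strictly below $\alpha(u)$. An ancestor $x\notin A^*$ of $\alpha(u)$ satisfies $\tau^*(x)>\tau^*(p)>\tau^*(u)$. By Lemma~\ref{lem:loss}, it is a loss on $(u,v)$ or on the path, or it is the image of a vertex of the path, which then disagrees. The subtrees $T(v)$ for different $u$ are disjoint, which proves the claim.

\smallskip
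By Claims 2 and 3, $\pr_{A^*}(p)=O(k)$. Fix vertices $w_1,w_2$ that attain the two minima in Claim 2. The value of $\pr_{A^*}(p)$ then involves only three paths starting at the root of $S$: those to $\alpha(w_1)$ and $\alpha(w_2)$, and the one to the lowest anchor in Claim 3. On each of them choose the lowest vertex of $A^*$, if there is one. The step defined by these vertices and $p$ appends a subset of $A^*$, at price at most $14k$ by Claim 1. It then appends $p$ at price at most $\pr_{A^*}(p)$.
\end{proof}

\begin{algorithm}[htbp]
\caption{\texttt{Greedy Reconciliation}}\label{alg:greedy}
\begin{algorithmic}[1]
\Require A gene tree $T$, a species tree $S$ and a map $\sigma$
\Ensure A time-consistent reconciliation
\State Compute the anchors and the special vertices
\State $Q\gets$ the empty sequence
\While{some special vertex is missing from $Q$}
\State Extend $Q$ by a step of minimum price
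\EndWhile
\State Append the remaining internal vertices of $S$ in order of depth
\State Construct a reconciliation from $Q$ by Proposition~\ref{prop:realize}
\State \Return the cheaper of this reconciliation and a trivial one
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Let $c_L>0$. Algorithm~\ref{alg:greedy} runs in polynomial time and returns a time-consistent reconciliation of cost $O(\min\{\OPT^2,n\})$. In particular, its approximation ratio is $O(\sqrt n)$.
\end{theorem}
\begin{proof}
Each iteration compares $O(n|V(S)|^3)$ steps. There are at most $30k$ iterations by Lemma~\ref{lem:anchor}, and each has price $O(k)$ by Proposition~\ref{prop:step}. Once all special vertices are placed, every vertex of $S$ has price $0$. So $Q$ has price $O(k^2)$, and Proposition~\ref{prop:realize} gives cost $O(\OPT^2)$. The trivial reconciliation costs $O(n)$. Finally, $\min\{\OPT^2,n\}\le\sqrt n\cdot\OPT$.
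\end{proof}

\section{Hardness of the TCR Problem}\label{sec:hard}

We reduce from a directed form of target set selection.

\begin{definition}[Activation system]
An \emph{activation system} is a finite set $V$ of gates, each of which is the AND or the OR of two gates of $V$, not necessarily distinct. Cycles are allowed. Initially some gates, the \emph{seeds}, are active. An AND gate becomes active once both its inputs are, and an OR gate once one of them is. A \emph{target set} is a set of seeds that eventually activates all of $V$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Consider an activation system with $m\ge2$ gates whose smallest target set has size $s$. In polynomial time one can construct trees $T$ and $S$ on the same $n=2m^2+4m$ leaves, with $\sigma$ the identity, whose minimum number $k$ of events satisfies $ms\le k\le9ms$.
\end{lemma}
\begin{proof}
Give each gate $v$ with inputs $a,b$ two \emph{requirements}: $(a,a)$ and $(b,b)$ for an AND gate, and twice $(a,b)$ for an OR gate. A non-seed becomes active exactly when each of its requirements contains an active gate.

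For each gate $v$, create leaves $l_{v,1},\dots,l_{v,2m}$. For its $j$-th requirement $(a,b)$, create a tree $Q_{v,j}$ with root $q_{v,j}$ and two new leaves, one \emph{hosted} by $a$ and the other by $b$. Let $U$ be any binary tree with leaf set $V$. We obtain both trees from $U$ by replacing each leaf $v$ with a caterpillar.
\begin{itemize}
\item In $S$, use the caterpillar $S_v$ on $l_{v,1},\dots,l_{v,2m}$ followed by all leaves hosted by $v$. Let $x_{v,i}$ be the parent of $l_{v,i}$ in $S$.
\item In $T$, use the caterpillar $T_v$ on $(Q_{v,1},Q_{v,2},l_{v,1},\dots,l_{v,2m})$. Let $p_{v,j}$ be the parent of $q_{v,j}$, and for $i<2m$ let $y_{v,i}$ be the parent of $l_{v,i}$ in $T$.
\end{itemize}

\noindent\emph{Upper bound.}
Take a smallest target set and list the gates in order of activation, seeds first. Divide time into consecutive periods: one for the internal vertices of $U$, then one for the internal vertices of each $S_v$ in the listed order, and then a final period before the leaves. Map each internal vertex of $U$ in $T$ to its copy in $S$.

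If $v$ is a seed, put all $2m+3$ internal vertices of $T_v$ into the final period, as in a trivial reconciliation, with $p_{v,1}$ on the edge entering $l_{v,1}$. The only loss is at $x_{v,1}$, on the edge entering $T_v$.

If $v$ is not a seed, map $y_{v,i}$ to $x_{v,i}$. Put $p_{v,1}$ and $p_{v,2}$ on the edge entering $x_{v,1}$, at the start of the period of $S_v$. Each $Q_{v,j}$ has a leaf whose host precedes $v$. Put $q_{v,j}$ on the edge entering that leaf, in the final period. All ancestors of this edge are earlier than $p_{v,j}$, so $(p_{v,j},q_{v,j})$ has no loss. Thus $T_v$ has four transfers and at most one loss, on the edge entering $l_{v,2m}$.

All other internal vertices are speciations. As $s\ge1$, there are at most $5m+(2m+4)s\le9ms$ events.

\smallskip\noindent\emph{Lower bound.}
Let $(\mu,\tau)$ be any time-consistent reconciliation. Call $v$ \emph{expensive} if at least $m$ events occur on the vertices and edges of $T_v$. It suffices to show that the expensive gates form a target set.

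Suppose that $v$ is not expensive. Then some $y_{v,i}$ with $i\le m$ is a speciation. Its image is a strict ancestor of $l_{v,i}$, and hence an ancestor of $x_{v,m}$. Therefore $\tau(p_{v,j})<\tau(x_{v,m})$ for $j=1,2$.

One edge leaving $q_{v,j}$ is vertical. Let $a$ be the host of its leaf. If $\tau(x_{a,m})\ge\tau(x_{v,m})$, then $x_{a,m},\dots,x_{a,2m}$ are $m+1$ strict ancestors of this leaf, all later than $p_{v,j}$. By Lemma~\ref{lem:loss}, at least $m$ of them are losses in $T_v$, a contradiction. So each requirement of $v$ contains a gate $a$ with $\tau(x_{a,m})<\tau(x_{v,m})$. By induction in the order of these times, the expensive gates activate every gate.
\end{proof}

We combine this lemma with the following gap, which is proved in Section~\ref{sec:gap}.

\begin{proposition}\label{prop:gap}
For every $\varepsilon>0$, it is NP-hard to distinguish activation systems with $m$ gates that have a target set of size at most $m^\varepsilon$ from those in which every target set has size at least $m^{1-\varepsilon}$.
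\end{proposition}

\begin{theorem}\label{thm:hard}
Let $c_L>0$ and $\varepsilon>0$. It is NP-hard to distinguish TCR instances with $\OPT\le n^{1/2+\varepsilon}$ from instances with $\OPT\ge n^{1-\varepsilon}$, even if $\sigma$ is a bijection. Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves ratio $O(n^{1/2-\varepsilon})$ or cost $O(\OPT^{2-\varepsilon})$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:reduction} to the systems of Proposition~\ref{prop:gap}. We have $n=\Theta(m^2)$. In the two cases, $\OPT=O(n^{1/2+\varepsilon/2})$ and $\OPT=\Omega(n^{1-\varepsilon/2})$. This proves the first statement, since systems of bounded size can be solved directly. The second statement follows from the first with $\varepsilon/10$ in place of $\varepsilon$.
\end{proof}

With known events, a time-consistent species tree can be found in polynomial time \cite{LH}. Without them, the situation is as follows.

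\begin{corollary}\label{cor:species}
Let $c_L>0$ and $\varepsilon>0$. Given gene trees on a set of $n$ species, consider the problem of finding a dated species tree on this set, and time-consistent reconciliations of all gene trees with it, of minimum total cost. This problem is NP-hard to approximate within $n^{1/2-\varepsilon}$.
\end{corollary}
\begin{proof}
Take $T$ and $S$ from Theorem~\ref{thm:hard}, and use $T$ and $n$ copies of $S$ as gene trees. With species tree $S$, the copies cost nothing under any dating. With any other species tree, each copy needs an event, so the total cost is $\Omega(n)$. The gap is therefore preserved.
\end{proof}

\subsection{A Gap for Activation Systems}\label{sec:gap}

The published lower bounds for target set selection are too weak to give the exponent $1/2$ above. They are $2^{\log^{1-\varepsilon}m}$ unless NP has quasi-polynomial algorithms \cite{Chen}, and $m^{1/2-\varepsilon}$ under a conjecture on planted dense subgraphs \cite{CNW}. We therefore include a full proof of Proposition~\ref{prop:gap}. The notation of this subsection is independent of the rest of the paper.

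Several ingredients are borrowed. Lists of labels were used for monotone satisfiability by Dinur and Safra \cite{DS}; see also \cite{BK}. We hash labels with the expanders of Kalev and Ta-Shma \cite{KT}, which build on \cite{GUV}. Our way of shortening labels is modeled on the sum-check protocol \cite{LFKN} and on proof composition \cite{AS}. The last two steps adapt the use of dispersers in \cite{Umans} and the self-composition of monotone formulas in \cite{ABMP}.

By the PCP theorem \cite{AS,ALMSS}, there is a constant $0<\gamma<1$ for which it is NP-hard to distinguish satisfiable 3-CNF formulas from \emph{far} ones, in which every assignment violates at least a $\gamma$ fraction of the clauses. Fix a formula with $\nu$ variables. By adding unused variables, we may assume that $\nu$ is large, is at least the number of clauses, and equals $2^{\ell^2}$ for an integer $\ell$. Fix an integer constant $c\ge1$ and put $g=\nu^c$. Let $\F$ be the field of prime order $q$, where $\nu<q\le2\nu$.

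\subsubsection*{Hashing by derivatives}

Polynomials may have vectors in $\F^e$ as coefficients, and we identify a polynomial with its coefficient sequence. For a given \emph{order} $\rho\ge2$ and $a\in\F$, put
\[
J_a(f)=\bigl(f(a),f'(a),\dots,f^{(\rho-1)}(a)\bigr),\qquad
\Delta(\rho,D)=2\rho^2D^2(2g)^{1/(\rho-1)}.
\]
The next lemma is a version of the theorem of \cite{KT}. We prove it in the form that we need.

\begin{lemma}\label{lem:hash}
Let $\Delta=\Delta(\rho,D)<q$. Every set $X$ of at most $2g$ polynomials of degree less than $D$ satisfies $\sum_{a\in\F}(|X|-|J_a(X)|)\le\Delta|X|$.
\end{lemma}
\begin{proof}
It suffices to find, in each nonempty $X$, an element $f$ such that $J_a(f)\in J_a(X\setminus\{f\})$ for at most $\Delta$ values $a$. We then remove $f$ and use induction.

Identify $\F^e$ with the field of order $q^e$. For a polynomial $Q(Y_0,\dots,Y_{\rho-1})$ over this field, write $Q[f]=Q(f,f',\dots,f^{(\rho-1)})$. Put $h=\lfloor\Delta/(\rho D)\rfloor$, so that $h^\rho>2g\rho hD$. If $Q$ has degree less than $h$ in each variable, then $Q[f]$ has degree less than $\rho hD\le\Delta$. Counting linear conditions shows that some nonzero such $Q$ has $Q[f]=0$ for all $f\in X$. Choose one of minimum total degree. It is not constant. Let $Y_j$ be the last variable occurring in it. As $h<q$, the partial derivative $\partial_jQ$ is nonzero. By minimality, $(\partial_jQ)[f]\ne0$ for some $f\in X$.

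Let $a$ not be one of the at most $\Delta$ roots of $(\partial_jQ)[f]$. Suppose that $J_a(\tilde f)=J_a(f)$ for another $\tilde f\in X$. Then $\tilde f-f$ vanishes at $a$ to some order $r$ with $\rho\le r<D<q$. For $i\le j$, its $i$-th derivative vanishes to order exactly $r-i$. Changing the arguments of $Q$ one at a time gives
\[
0=Q[\tilde f]-Q[f]=\sum_{i\le j}H_i\cdot(\tilde f-f)^{(i)}
\]
with polynomials $H_i$, where $H_j(a)=(\partial_jQ)[f](a)\ne0$. The last term vanishes at $a$ to strictly smaller order than all the others, a contradiction.
\end{proof}

\subsubsection*{Sketch graphs}

\begin{definition}[Sketch graph]
A \emph{sketch graph} is a directed graph in which each vertex $u$ carries a linear map $\psi_u$ defined on $\F^\nu$, its \emph{sketch}. The elements of the image of $\psi_u$ are the \emph{labels} of $u$. For each edge $(u,v)$ we require $\psi_v=\pi_{uv}\circ\psi_u$ for a map $\pi_{uv}$ on labels, which is then unique.

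A vertex may be \emph{marked} with one clause whose variables are functions of its sketch. A label is \emph{admissible} if its vertex is unmarked, or if it gives these variables values in $\{0,1\}$ that satisfy the clause. The \emph{size} of the graph is its number of vertices and edges, and its \emph{dimension} is the largest rank of a sketch.
\end{definition}

A \emph{list assignment} of \emph{width} $M\ge1$ gives each vertex $u$ a set $X_u$ of admissible labels, possibly empty, with $\max_u|X_u|=M$. It is \emph{$\eta$-consistent} if $|\pi_{uv}(X_u)\mathbin{\triangle}X_v|\le\eta M$ for all edges, where $\triangle$ denotes symmetric difference. The graph is \emph{$\eta$-sound} if it has no $\eta$-consistent list assignment of width at most $g$. If the formula is satisfiable, then every sketch graph has a $0$-consistent list assignment of width $1$.

\begin{lemma}\label{lem:rules}
An $\eta$-consistent list assignment of width $M\le g$, with $0<\eta\le1$, has the following properties.
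\begin{enumerate}
\item[(a)] $|X_u|\ge|X_v|-\eta M$ for each edge $(u,v)$.
\item[(b)] Suppose that the labels of $u$ are polynomials of degree less than $D$, and that $u$ has edges to $v_1,\dots,v_t$ with $\pi_{uv_a}=J_a$, where $\Delta(\rho,D)/\eta\le t<q$. Then $|X_{v_a}|\ge|X_u|-2\eta M$ for some $a$.
\item[(c)] Let $(u,v)$ be an edge with $|X_u|\le|X_v|+\xi$. All but at most $\xi+2\eta M$ elements $z\in X_v$ have exactly one preimage in $X_u$, called the \emph{lift} $z^u$.
\item[(d)] If $(u,v)$, $(u',v)$ and $(u,u')$ are edges, then at most $\eta M$ elements $z\in X_v$ have lifts with $\pi_{uu'}(z^u)\ne z^{u'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate, and (b) follows by averaging in Lemma~\ref{lem:hash}. For (c), let $n_0\le\eta M$ elements of $X_v$ have no preimage and let $n_2$ have several. Then $|X_u|\ge|X_v|-n_0+n_2$, so $n_2\le\xi+\eta M$. In (d), the labels $\pi_{uu'}(z^u)$ in question are distinct, because they project to distinct $z$. They lie outside $X_{u'}$, because lifts are unique.
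\end{proof}

We use these rules in the same way twice. Rules (a) and (b) lead from a largest list to an almost largest list at a vertex of a chosen kind, which we call a fingerprint. Rules (c) and (d) then show that most labels in this list determine a whole vector.

\begin{lemma}\label{lem:first}
In polynomial time one can construct a sketch graph of size $\nu^{5+o(1)}$ and dimension $2^{O(\ell\log\ell)}$ that is $\eta_0$-sound if the formula is far, where $\eta_0=\gamma/(60\ell)$.
\end{lemma}
\begin{proof}
Put $D=2^\ell$ and index the variables by $[D]^\ell$, so that $\F^\nu=(\F^D)^{\otimes\ell}$. Use the order $\rho=\lceil\log_2(2g)\rceil+1=O(\ell^2)$, and put $t=\lceil\Delta(\rho,D)/\eta_0\rceil=D^{2+o(1)}<q$. For $a\in[t]$ and $I\subseteq[D]$ with $|I|\le3$, define $E_{a,I}(f)=(J_a(f),f|_I)$ for $f\in\F^D$, where $f|_I$ lists the coordinates in $I$.

Take a vertex for each tensor product of $\ell$ factors that are all of the form $E_{a,I}$, except that one may be the identity. A product with an identity factor has an edge to each product obtained by replacing that factor with some $E_{a,I}$. The \emph{fingerprints} are $\phi_{\mathbf a}=\bigotimes_jE_{a_j,\emptyset}$ for $\mathbf a\in[t]^\ell$.

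For each $\mathbf a$ and each variable or clause $Y$, add a vertex $(\mathbf a,Y)$ whose sketch consists of $\phi_{\mathbf a}$ and the variables of $Y$. It has an edge to $\phi_{\mathbf a}$. It has an edge from $\bigotimes_jE_{a_j,Y_j}$, where $Y_j$ is the set of $j$-th indices of the variables of $Y$. If $Y$ is a clause, then $(\mathbf a,Y)$ is marked with $Y$ and has an edge to $(\mathbf a,i)$ for each variable $i$ of $Y$. The size is $O(\ell(tD^3)^\ell)=\nu^{5+o(1)}$, and the dimension is at most $D(\rho+3)^\ell$.

Consider an $\eta_0$-consistent list assignment of width $M\le g$, and start at a list of size $M$. If necessary, move to a tensor product by (a). Then treat the factors one at a time, beginning with the identity factor if there is one. Replace the factor with the identity by (a), and then with a suitable $E_{a,\emptyset}$ by (b). We reach a fingerprint $\phi_{\mathbf a}$ whose list $Z$ has size at least $(1-4\ell\eta_0)M>M/2$.

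Each $z\in Z$ defines a Boolean assignment. Variable $i$ gets its value in the lift of $z$ at $(\mathbf a,i)$ if that lift exists and the value is Boolean, and gets $0$ otherwise. Fix a clause $Y$. By (c) and (d), all but at most $4(4\ell+2)\eta_0M+3\eta_0M\le27\ell\eta_0M<\gamma|Z|$ elements of $Z$ have matching lifts at $(\mathbf a,Y)$ and at the vertices of its variables. Their assignments satisfy $Y$. By averaging, some assignment violates less than a $\gamma$ fraction of the clauses, so the formula is not far.
\end{proof}

This graph has too many labels to list. The next lemma shortens them.

\begin{lemma}\label{lem:shrink}
There is an absolute constant $C$ with the following property. Let $G$ be a sketch graph of dimension at most $B$, where $B\ge C$ is an integer, and let $0<\eta\le1$. Put
\[
\eta'=\eta/(CB),\qquad \rho=\lceil B^{1/4}\rceil+1,\qquad t=\lceil\Delta(\rho,B)/\eta'\rceil,
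\]
and assume $t<q$. In polynomial time one can construct a sketch graph $G'$ of dimension at most $B^{4/5}$, at most $CBt^5$ times as large as $G$, that is $\eta'$-sound if $G$ is $\eta$-sound.
\end{lemma}
\begin{proof}
All constants hidden in this proof are absolute and independent of $C$.

\smallskip\noindent\emph{Construction.}
We replace each vertex $u$ by a gadget. Choose a basis so that the labels of $u$ are the vectors $w\in\F^d$, where $d\le B$. The vertices of the gadget are described by linear functions of $w$, and their sketches are obtained by composing with $\psi_u$.

Put $D=\lceil\sqrt B\rceil$. Pad $w$ with zeros and cut it into polynomials $w_1,\dots,w_D$ of degree less than $D$. For $a,b\in[t]$, take vertices
\[
R_a(w)=(J_a(w_1),\dots,J_a(w_D)),\qquad \phi_{a,b}(w)=J_b(R_a(w)),
\]
and an edge $R_a\to\phi_{a,b}$. Here $R_a(w)$ is read as one scalar polynomial of degree less than $\rho D\le B$. The $\phi_{a,b}$ are the \emph{fingerprints}.

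The \emph{views} of the gadget are the following vertices, each with at most $\rho$ coordinates:
\begin{itemize}
\item the fingerprints;
\item $J_s(w)$ for each $s\in[t]$, with $w$ read as one scalar polynomial;
\item $J_s(\pi_{uv}(w))$ for each $s\in[t]$ and each edge $(u,v)$ of $G$, with an edge to the view $J_s$ in the gadget of $v$;
\item if $u$ is marked, the \emph{clause view}, which lists the variables of its clause.
\end{itemize}
Let $e_i(w)$ be the $i$-th coordinate of $w$. For a view $\lambda$ and $0\le i\le d$, let $\lambda_i(w)$ be the value of $\lambda$ after all coordinates beyond the $i$-th are set to zero. For all fingerprints $\phi$, views $\lambda$ and indices $i$, add the vertices
\begin{equation}\label{eq:probes}
(\phi,e_i),\qquad(\phi,\lambda_i),\qquad(\phi,\lambda_{i-1},e_i),
\end{equation}
each with an edge to $\phi$. Add edges from $(\phi,\lambda_{i-1},e_i)$ to $(\phi,\lambda_{i-1})$, $(\phi,e_i)$ and $(\phi,\lambda_i)$, and an edge from $(\phi,\lambda_d)$ to $\lambda$. If $\lambda$ is the clause view, mark $(\phi,\lambda_d)$ with the clause. The views and the vertices in \eqref{eq:probes} are called \emph{probes}.

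Every linear form in $w$ is the coefficient of degree $D-1$ in $\sum_jm_jw_j$, for suitable fixed polynomials $m_j$ of degree less than $D$. Doing this for each coordinate of a probe $\theta$ gives a vector polynomial $P_\theta(w)$ of degree less than $2D\le B$ that determines $\theta(w)$. By the product rule, $R_a(w)$ determines $J_a(P_\theta(w))$. For each probe $\theta$ and each $a\in[t]$, we may thus add vertices $P_\theta$ and $J_aP_\theta$ with edges
\begin{equation}\label{eq:route}
\theta\longleftarrow P_\theta\longrightarrow J_aP_\theta\longleftarrow R_a .
\end{equation}
This completes $G'$. Its dimension is $O(\rho D)\le B^{4/5}$ for large $C$. If $u$ has out-degree $o$, its gadget has $O(t^2(1+o))$ views, $O(Bt^4(1+o))$ probes, and size $O(Bt^5(1+o))$.

\smallskip\noindent\emph{Soundness.}
Take an $\eta'$-consistent list assignment $X$ of $G'$ of width $M\le g$. Put $\zeta=\eta'M$, and let $M_u$ be the largest list size in the gadget of $u$.

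\smallskip\noindent\textbf{Claim:} \emph{There is a set $Y_u$ of admissible labels of $u$ with $M_u-O(B\zeta)\le|Y_u|\le M_u$ and $|\lambda(Y_u)\mathbin{\triangle}X_\lambda|=O(B\zeta)$ for each view $\lambda$.}

Start at a list of size $M_u$, move to the right in \eqref{eq:route}, and then move from $R_a$ to a fingerprint. By Lemma~\ref{lem:rules}(a,b), we can reach a fingerprint $\phi$ with $|X_\phi|\ge M_u-6\zeta$.

Call $z\in X_\phi$ \emph{$\lambda$-good} if it has a lift at each vertex in \eqref{eq:probes}, for this $\phi$ and $\lambda$, and the edges between these vertices map lifts to lifts. There are $O(B)$ such vertices and edges. By (c) and (d), for each fixed $\lambda$ all but $O(B\zeta)$ elements are $\lambda$-good. The lifts of $z$ at the vertices $(\phi,e_i)$ define a vector $w(z)\in\F^d$, which does not depend on $\lambda$. Since $\lambda_0=0$, induction on $i$ shows that a $\lambda$-good $z$ has the lift $(z,\lambda_i(w(z)))$ at $(\phi,\lambda_i)$.

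Let $Z$ consist of the elements that are good for the view $\phi$ and, if $u$ is marked, for the clause view. Put $Y_u=\{w(z):z\in Z\}$. These labels are admissible. Every label of $(\phi,\phi_d)$ has two equal parts, so $\phi(w(z))=z$ on $Z$. Hence $|Y_u|=|Z|\ge M_u-O(B\zeta)$.

For any view $\lambda$, the sets $X_{(\phi,\lambda_d)}$ and $\{(z,\lambda(w(z))):z\in Z\}$ have size at most $M_u$. They share the at least $M_u-O(B\zeta)$ labels that come from $\lambda$-good elements of $Z$. So they differ in $O(B\zeta)$ elements. Projecting along the edge to $\lambda$ proves the claim.

\smallskip
Now let $(u,v)$ be an edge of $G$, and put $Y=\pi_{uv}(Y_u)$. The claim and the edges between the two gadgets give $|J_s(Y)\mathbin{\triangle}J_s(Y_v)|=O(B\zeta)$ for every $s\in[t]$. By Lemma~\ref{lem:hash}, some $s$ satisfies $|J_s(Y\cup Y_v)|\ge|Y\cup Y_v|-2\zeta$. For this $s$,
\[
|Y\mathbin{\triangle}Y_v|=2|Y\cup Y_v|-|Y|-|Y_v|\le|J_s(Y)\mathbin{\triangle}J_s(Y_v)|+4\zeta=O(B\zeta).
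\]
We have $B\zeta=\eta M/C$. For large $C$, the sets $Y_u$ therefore form a list assignment of $G$ of width between $M/2$ and $M$, with error at most $\eta M/2$ on each edge. So $G$ is not $\eta$-sound.
\end{proof}

\begin{lemma}\label{lem:constant}
In polynomial time one can construct a sketch graph of size at most $\nu^7$ whose dimension is bounded by a constant $B^*$ depending only on $c$. If the formula is far, every $0$-consistent list assignment of this graph has width greater than $g$.
\end{lemma}
\begin{proof}
Let $B^*=\max\{\lceil C\rceil,(10c)^4,2^{20}\}$. Start from Lemma~\ref{lem:first}, with dimension bound $B_0=2^{O(\ell\log\ell)}$. Apply Lemma~\ref{lem:shrink} while $B_j>B^*$, with $B_{j+1}=\lfloor B_j^{4/5}\rfloor$. There are $O(\log\ell)$ rounds, and $\prod_jCB_j=2^{O(\ell\log\ell)}$. Thus all error parameters are at least $2^{-O(\ell\log\ell)}$, and round $j$ has
\[
t_j\le2^{O(\ell\log\ell)}g^{B_j^{-1/4}}\le\nu^{1/10+o(1)}<q.
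\]
The numbers $B_j^{-1/4}$ at least double from round to round and stay below $1/(10c)$. So their sum is at most $1/(5c)$. The size grows by a total factor of at most $2^{O(\ell\log^2\ell)}g^{1/c}=\nu^{1+o(1)}$.
\end{proof}

\subsubsection*{From sketch graphs to activation systems}

A \emph{monotone circuit} is an acyclic circuit of binary AND and OR gates with one output. Its \emph{weight} is the least number of inputs that must be true for it to accept.

\begin{lemma}\label{lem:circuit}
For every $\varepsilon_0>0$ there are an integer $b$ and a polynomial-time construction of a monotone circuit with $N\ge\nu$ inputs and at most $N^b$ gates, with the following property. Its weight is at most $N^{\varepsilon_0}$ if the formula is satisfiable, and at least $N^{1-\varepsilon_0}$ if the formula is far.
\end{lemma}
\begin{proof}
Choose $c\ge8/\varepsilon_0$ and take the graph of Lemma~\ref{lem:constant}. Introduce a Boolean variable for each pair of a vertex and an admissible label, so that the true variables describe lists. There are $N_0\le q^{B^*+7}$ variables.

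In one round of pruning, delete for each edge $(u,v)$ the labels of $u$ whose image is missing at $v$, and the labels of $v$ that have no preimage at $u$. Survival in one round is an AND of ORs. After $N_0$ rounds the lists are stable. Accept if some label survives. This is a monotone computation of polynomial size. For a satisfiable formula it accepts some set of at most $\nu^7$ variables. For a far formula it accepts only sets of more than $g$ variables, since the survivors form a $0$-consistent list assignment.

Name the variables by distinct scalar polynomials of degree less than $B^*+7$, and use the order $\rho=c+2$. Then $\Delta=\Delta(\rho,B^*+7)=O(\nu^{c/(c+1)})\le q-1$. The inputs of the circuit are the $N=q^{c+3}$ elements of $\F\times\F^\rho$. Variable $f$ is computed as the AND of the inputs $(a,J_a(f))$ over all $a\in\F$. We also accept when all inputs are true. The function is then not constant, so constant gates can be eliminated.

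For a satisfiable formula, the weight is at most $q\nu^7\le q^8\le N^{\varepsilon_0}$. By Lemma~\ref{lem:hash}, making $g$ variables true requires at least $(q-\Delta)g\ge g$ inputs. So for a far formula the weight is at least $g\ge q^{c-1}\ge N^{1-\varepsilon_0}$.
\end{proof}

In an activation system, any gate may be a seed. We now arrange copies of the circuit so that seeding inner gates does not help much.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We may assume $\varepsilon<1$. Fix an integer $r>2/\varepsilon$, and apply Lemma~\ref{lem:circuit} with $\varepsilon_0=1/(2r^2)$. Put $K=rb$, $W=[N]^K$ and $\omega=|W|$. Group the coordinates into $r$ blocks of length $b$. Let $\Gamma(z)$ be the set of points that differ from $z\in W$ in at most one block.

For $0\le j\le K$ and $z\in W$, the system has a \emph{module} with an output gate named $(j,z)$. For $j\ge1$, the module is a copy of the circuit. Its $i$-th input is $(j-1,z')$, where $z'$ arises from $z$ by setting coordinate $j$ to $i$. For $j=0$, the module is a tree of AND gates over all $(K,z')$ with $z'\in\Gamma(z)$. The number of gates satisfies $\omega\le m=O(\omega^{1+1/r})$.

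Suppose that the circuit accepts a set $I$ of at most $N^{\varepsilon_0}$ inputs. Seed the gates $(0,z)$ with $z\in I^K$, of which there are at most $\omega^{\varepsilon_0}\le m^\varepsilon$. By induction on $j$, all $(j,z)$ with $z\in[N]^j\times I^{K-j}$ become active. Hence all outputs of layer $K$ become active, then all outputs of layer $0$, and then all gates.

Now suppose that the circuit has weight at least $N^{1-\varepsilon_0}$. Put $a_0=\omega^{1-1/r}$, and assume that there is a target set of size $s\le a_0/(2K)$. Activate the gates one at a time, seeds included, and stop when exactly $a_0$ outputs of layer $0$ are active. Let $a_j$ be the number of active outputs of layer $j$ at that moment.

For $j\ge1$, a module without seeds whose output is active has at least $N^{1-\varepsilon_0}$ active inputs. Each output of layer $j-1$ feeds $N$ modules of layer $j$. Therefore $a_j\le s+N^{\varepsilon_0}a_{j-1}$, and
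\[
a_K\le\omega^{\varepsilon_0}(a_0+Ks)\le2\omega^{\varepsilon_0}a_0 .
\]
Let $U$ be the set of those $z$ for which $(0,z)$ is active and its module has no seed. Then $a_0/2\le|U|\le a_0$, and $(K,z')$ is active for all $z'\in\bigcup_{z\in U}\Gamma(z)$. The Loomis--Whitney inequality \cite{LW} states that the sizes of the $r$ projections of $U$ that omit one block have product at least $|U|^{r-1}$. So one projection has size at least $|U|^{1-1/r}$, and
\[
a_K\ge\omega^{1/r}|U|^{1-1/r}\ge(\omega/a_0)^{1/r}|U|\ge\omega^{2\varepsilon_0}a_0/2 .
\]
For large $\omega$ the two bounds contradict each other. Thus every target set has more than $\omega^{1-1/r}/(2K)\ge m^{1-\varepsilon}$ gates.
\end{proof}

\section{The TCR Problem with Free Losses}\label{sec:free}

We now let $c_L=0$, so that only duplications and transfers are counted, as in \cite{THL}. In this section $k$ is their minimum number over all time-consistent reconciliations, attained by $(\mu^*,\tau^*)$.

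A \emph{feedback vertex set} or \emph{feedback arc set} of a directed graph is a set of vertices or edges that meets every cycle. The two minimization problems reduce to each other with the same approximation ratio. If the optimum is $s$, a solution of size $O(s\log s\log\log s)$ can be found in polynomial time \cite{Seymour,ENSS}. Here logarithms are read as being at least $1$.

Let $\beta$ be a reconciliation map with the fewest duplications and transfers, with no regard to time. It has at most $k$ of them. The type of a vertex depends only on its own image and those of its children, so $\beta$ is found by bottom-up dynamic programming, as in \cite{THL}. Let $H$ be the directed graph on the speciations of $\beta$ that has an edge $(u,v)$ whenever $u\succ v$ in $T$ or $\beta(u)\succ\beta(v)$ in $S$.

\begin{lemma}\label{lem:fvs}
The graph $H$ has a feedback vertex set of size at most $6k$. Conversely, from any feedback vertex set $F$ one can construct, in polynomial time, a time-consistent reconciliation with at most $3(k+|F|)$ duplications and transfers.
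\end{lemma}
\begin{proof}
Call an internal vertex \emph{plain} if it is a speciation for both $\beta$ and $\mu^*$. At most $2k$ internal vertices are not plain. Call a vertex \emph{shared} if it has a path to a leaf that is vertical for both maps. A plain vertex that is not shared has no shared child. By the forest count in Lemma~\ref{lem:anchor}, at most $4k$ vertices are not shared.

Let $u$ be plain with two shared children, whose paths end at leaves $l$ and $l'$. Then $\beta(u)=\lca_S(\sigma(l),\sigma(l'))=\mu^*(u)$. The time $\tau^*$ strictly increases along each edge of $H$ between two such vertices. So the other vertices of $H$, at most $6k$ in number, form a feedback vertex set.

For the converse, let $K=V(H)\setminus F$, and let $o\colon K\to[|K|]$ be a topological order of $H[K]$. For an internal vertex $x$ of $S$, put
\[
b(x)=\min\bigl(\{o(u):u\in K,\ \beta(u)\preceq x\}\cup\{|K|+1\}\bigr),\qquad
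\tau(x)=b(x)+\frac{\depth(x)}{|V(S)|}.
\]
Give all leaves the time $|K|+2$. Then $\tau$ strictly increases along $S$.

Let $K'$ consist of the vertices of $K$ that are the root of $T$ or have their parent in $K$. Suppose that $u\succ v$ both lie in $K'$, and let $p$ be the parent of $v$. Since $\beta(p)\succ\beta(v)$, the graph $H$ has an edge from $p$ to every $v'\in K$ with $\beta(v')\preceq\beta(v)$. Hence
\[
b(\beta(u))\le o(u)\le o(p)<b(\beta(v)).
\]
So we may set $\tau(u)=\tau(\beta(u))$ on $K'$ and extend $\tau$ to a time map in which the other internal vertices of $T$ avoid the times of $S$.

Define a lineage map $f$ by letting each internal vertex inherit its value along a $\beta$-vertical edge. Then $f(u)\preceq\beta(u)$ for all $u$. Lemma~\ref{lem:lineage} applies and makes every vertex of $K'$ a speciation. At most $k+|F|$ internal vertices lie outside $K$, so at most three times as many lie outside $K'$.
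\end{proof}

\begin{lemma}\label{lem:fas}
Let $G$ be a directed graph with $m$ edges and without loops or isolated vertices, whose smallest feedback arc set has size $s\ge1$. One can construct a TCR instance with $4m^2$ genes, bijective $\sigma$ and $k\le6ms$. Every time-consistent reconciliation of it with $k'$ duplications and transfers yields a feedback arc set of size at most $k'/m$. Both constructions take polynomial time.
\end{lemma}
\begin{proof}
For each edge $e$ of $G$, create a \emph{tail segment} and a \emph{head segment}, each a sequence of $2m$ leaves. Let $T_e$ be the caterpillar on the tail segment followed by the head segment. For each vertex $v$, let $S_v$ be the caterpillar on the head segments of all edges entering $v$, followed by the tail segments of all edges leaving $v$. Join the trees $T_e$ arbitrarily to form $T$, and the trees $S_v$ to form $S$.

Remove a smallest feedback arc set, and date the trees $S_v$ one after another in a topological order of the remaining graph. Put the $m-1$ vertices of $T$ outside the trees $T_e$ before the root of $S$, with arbitrary lineages. Within $T_e$, let each internal vertex take the lineage of its first leaf child. If $e$ was removed, date all internal vertices of $T_e$ after those of $S$. Otherwise give each of them the time of the parent in $S$ of its first leaf child, with one exception: the parent of the last tail leaf comes just after its own parent. By Lemma~\ref{lem:lineage}, we get $k\le(m-1)+m+4ms\le6ms$.

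Conversely, let $(\mu,\tau)$ be time-consistent. Suppose that $T_e$, where $e=(u,v)$, has fewer than $m$ duplications and transfers. Then two consecutive leaves of its tail segment have parents that are speciations. The upper of these parents is mapped to the lowest common ancestor $x_e$ of the two leaves in $S$. Also, the parent $y_e$ of some head leaf is a speciation, and $\tau(x_e)<\tau(y_e)$. If $e'$ is another such edge and leaves $v$, then $\mu(y_e)\succeq x_{e'}$, because head segments precede tail segments in $S_v$. Hence $\tau(x_e)<\tau(x_{e'})$. So the edges of this kind form no cycle, and there are at most $k'/m$ other edges.
\end{proof}

\begin{theorem}\label{thm:free}
Let $c_L=0$. An $r$-approximation for directed feedback vertex set gives an $O(r)$-approximation for TCR, and conversely, with a polynomial change of the instance size. In particular, TCR can be approximated in polynomial time within $O(\log k\log\log k)$, where $k<n$. Under the Unique Games Conjecture, it is NP-hard to approximate within any constant.
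\end{theorem}
\begin{proof}
The two directions are Lemmas~\ref{lem:fvs} and~\ref{lem:fas}. The ratio follows from \cite{Seymour,ENSS}. Under the Unique Games Conjecture, minimum feedback arc set is NP-hard to approximate within any constant \cite{GHMRC}.
\end{proof}

\section{Summary and Outlook}

We have determined the approximability of the most parsimonious time-consistent reconciliation with an undated species tree. When losses are charged, a history with $k$ events can be approximated by one with $O(k^2)$ events, however large the trees are, and the best possible ratio is $n^{1/2}$ up to a factor $n^{\varepsilon}$. When losses are free, the problem behaves like directed feedback vertex set. The polynomial barrier thus comes from the losses that a choice of dates forces. It applies to every polynomial-time method, including those that search among datings and reconcile optimally for each one.

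Our model requires that a transfer arrives at once and that the donor's copy has surviving descendants. The proof of the $n^{1/2-\varepsilon}$ bound uses both assumptions. We have not classified the variants in which a gene may wait in an unsampled lineage or be lost by the donor immediately after a transfer. We have also treated only binary trees. Finally, Corollary~\ref{cor:species} gives only a lower bound for the reconstruction of the species tree from unlabeled gene trees, and a matching algorithm for that problem remains to be found.

\end{document}
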